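# Stacking parity and reentrant roughening of lamellar surfaces with several active minima

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study a layer of flexible molecules whose interaction has any number $M+1$ of simultaneously active minima. No exact solution and no symmetry among the minima are used. For general plaquette interactions, two stackings can be joined without crossing a singular point if and only if their labels have the same parity. For pair interactions built from independent contacts, a singular point has no latent heat, and the mean square thickness of a piece of side $R$ is at least $\kappa\ln R$, with $\kappa$ universal. A layer of long chains with a convex sequence of link energies therefore roughens and becomes flat again at least $M$ times on heating. These transitions are located up to terms of order $1/N$, where $N$ is the chain length.

## 1. INTRODUCTION.

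In a smectic layer of head-to-tail molecules, neighbours can lock at several relative shifts. A larger shift costs energy but frees more of the tails, so heating drives the layer from one stacking to the next.

Bassetti, Mazzoletti and Jona$^{(1)}$ treated the case of two shifts. After factorizing the packing constraint, they obtained the F model in a temperature-dependent staggered field. The transition occurs where the field vanishes. It is either of first order, or continuous with a divergent thickness. They left open the model in which all the minima are active, and pointed to reentrant phases as a sign of its complexity.

The two-state model is now well understood at zero field. In terms of the vertex weight $c=e^{\beta\epsilon}$, the surface is flat for $c>2$ and logarithmically rough for $1\le c\le2$ $^{(2,3)}$. It converges to the Gaussian free field for $\sqrt3\le c\le2$ $^{(4)}$, and according to a recent preprint for all $0<c\le2$ $^{(5)}$. These results rely on the symmetry that exchanges the two link states.

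The other proofs of roughness known to us need high temperature$^{(6,7)}$, a symmetric potential$^{(8)}$ or a tilted surface$^{(9)}$. Lammers$^{(10)}$ proved a flat-or-logarithmic dichotomy, again for a class of symmetric potentials. None of these results locates a transition between two of several inequivalent minima.

We prove the following for every $M$.

a) Stackings of opposite parity are always separated by a singular point, whereas stackings of equal parity need not be. This holds for all plaquette interactions, including the unfactorized packing constraint.

b) For pair interactions built from independent contacts, every singular point is logarithmically rough and has no latent heat.

c) Long chains go through $M+1$ flat phases separated by rough states.

Several ideas are borrowed. Fuji, Pollmann and Oshikawa$^{(11)}$ found a similar parity distinction for quantum chains in a staggered field, and odd rings were used for a related purpose in ref. 12. Roughness between two flat phases is the preroughening scenario of den Nijs and Rommelse$^{(13)}$. The doubling criterion of section 3 comes from the recent work on the Haldane gap$^{(14)}$; we reprove the version needed. The switching arguments follow refs. 15 and 16, the criterion based on (12) is Simon's$^{(17)}$, and reflection positivity is used as in ref. 18.

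The main new step is inequality (16), which bounds the correlation of two dislocations by the actual height fluctuations. It turns the parity obstruction into roughness.

Section 2 defines the model. Sections 3, 4 and 5 prove a), b) and c).

## 2. THE MODEL.

Molecules occupy the sites of $\mathbb Z^2$, with heads up on the even sublattice $A$ and down on the odd sublattice $B$. They have integer heights $h_v$. The link between $a\in A$ and $b\in B$ is in the state
$$x_{ab}=h_b-h_a\in\{0,1,\dots,M\},\qquad M\ge1 .$$
For a plaquette $p$ with horizontal links $x_1,x_3$ and vertical links $x_2,x_4$, put
$$q_p=x_1+x_3-x_2-x_4 .\tag1$$
A link configuration in the plane comes from heights exactly when all $q_p$ vanish.

In the *general model* each site also carries a conformational state, from a fixed finite set with at least two elements. A plaquette has a weight $W\ge0$ that depends on its four links and four corner states. We require that $W$ is not identically zero, vanishes unless $q_p=0$, and is invariant under the symmetries of the square. On the $m\times n$ torus,
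$$Z(m,n)=\sum\prod_p W(p).\tag2$$
The model is written in terms of links, so $m$ and $n$ may be odd. A *perfect stacking $k$* is a weight that forces $x\equiv k$ and makes the site states independent.

In the *pair model* there are no site states, and a configuration has weight $\prod_e w(x_e)$, where
$$\sum_{x=0}^M w(x)z^x=w(0)\prod_{j=1}^M(1+\lambda_jz),\qquad \lambda_j>0 .\tag3$$
Thus a link consists of $M$ contacts, each bound or released, and $x$ counts the released ones. The $\lambda_j$ are arbitrary. For $M=1$ this is the model of ref. 1 with $\epsilon=0$. Other values of $\epsilon$ belong to the general model.

Reflecting a configuration of an $a\times b$ rectangle in its sides gives a configuration of the $2a\times2b$ torus. Hölder's inequality, applied to the sum over boundary values, yields
$$e^{-C(a+b)}Z_{\rm free}(a,b)^4\le Z(2a,2b)\le Z_{\rm free}(a,b)^4 .$$
Hence $f=\lim (mn)^{-1}\ln Z(m,n)$ exists along even tori and equals the free-boundary limit. By the variational principle, every limit of the torus measures is an *equilibrium state*, that is, a periodic measure of minimal free energy.

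Let $n$ be a power of 2, and let $Q$ be a translate of $[0,n)^2$ by a vector of $2\mathbb Z^2$. Write $\bar h(Q)$ for the mean height on $Q\cap2\mathbb Z^2$. The *thickness* $\delta^2(n)$ is the expected mean of $(h_u-\bar h(Q))^2$ over these sites. Put also
$$v(n)=\big\langle(\bar h(Q+ne_1)-\bar h(Q))^2\big\rangle .$$
The variance within a square is the mean variance within its four quarters plus the variance of their four means. In a state with the symmetries of the square this gives
$$\delta^2(2n)\ge\delta^2(n)+\tfrac14v(n).\tag4$$

## 3. REGULAR WEIGHTS AND THE PARITY RULE.

Let $T_m$ be the row transfer matrix of a ring of length $m$. It is symmetric with nonnegative entries, and $Z(m,n)={\rm Tr}\,T_m^n=Z(n,m)$. Let $\Lambda_m$ be its Perron eigenvalue and $\tau_i$ its other eigenvalues. Define
$$r(m,n)=\sum_i|\tau_i/\Lambda_m|^n,\qquad s(m,n)=2\ln Z(m,n)-\ln Z(m,2n).\tag5$$

We call $W$ *regular* if $s(2L,L)<1/40$ for some even $L$, and *singular* otherwise. The next statement justifies these names.

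**(I)** *The regular weights form an open set. Near a regular weight there are $\gamma>0$ and $m_0$ such that*
$$r(m,j)\le e^{-\gamma j}\qquad(m\ge m_0,\ j\ge m/4).\tag6$$
*For regular weights the thickness is bounded in every limit of even square tori, and $f$ is $C^\infty$ along smooth families with fixed support. For a singular weight, $\ln Z(2L,L)\ge2L^2f+1/80$ for every even $L$.*

**Doubling.** For even $n$, the quantity $e^{-s(m,n)}$ is the sum of the squares of the probabilities formed from the eigenvalues of $T_m^n$. Consequently
$$\ln(1+r)\le s\le2r,\qquad s(m,2n)\le s(m,n),\qquad r(m,j)\le r(m,n)^{j/n}\quad(j\ge n).\tag7$$
The middle inequality is Jensen's. From $Z(m,n)=Z(n,m)$ we get
$$s(4L,L)=2s(2L,L)-2s(L,2L)+s(2L,2L)\le3s(2L,L).$$
If $s(2L,L)\le1/40$, it follows that
$$s(4L,2L)\le2r(4L,L)^2\le2\big(e^{3s(2L,L)}-1\big)^2\le20\,s(2L,L)^2 .$$

Suppose the criterion holds at $L_0$. By continuity it holds nearby with the same $L_0$. Iteration gives $s(2L,L)\le2^{-L/L_0}/20$ for $L=2^kL_0$, $k\ge0$. Call these sizes *dyadic* when $k\ge1$. By (7),
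$$r(n,j)\le2^{-j/L_0}\qquad(n\text{ dyadic},\ j\ge n/2).$$

**All widths.** Let $n$ be dyadic and $n\le m\le8n$. Computing $Z(m,n)$ with $T_n$ and $Z(m,2n)$ with $T_{2n}$ gives
$$s(m,n)=m\ln(\Lambda_n^2/\Lambda_{2n})+O(2^{-n/L_0}),$$
with an absolute constant. At $m=2n$ the left side is $O(2^{-n/L_0})$. Therefore
$$n\ln(\Lambda_n^2/\Lambda_{2n})=O(2^{-n/L_0}),\tag8$$
and $s(m,n)=O(2^{-n/L_0})$ in the whole range, odd $m$ included. Given a large $m$, choose a dyadic $n$ in $[m/8,m/4]$. Then (7) gives (6).

**Free energy.** By (8), $f_n=n^{-2}\ln Z(n,n)$ converges to $f$ exponentially fast along dyadic $n$, locally uniformly in $W$. Along a smooth family with fixed support, its $j$-th derivative is $O(n^{2j})$. Interpolation between derivatives gives convergence in every $C^j$.

For any $W$, the inequality $s\ge0$ gives $f_n\ge f_{2n}\ge\dots\ge f$ for even $n$. Hence $\ln Z(2L,L)-2L^2f\ge s(2L,L)/2$, which proves the last claim of (I).

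**Thickness.** On the even $L\times L$ torus, let $C_L(j)$ be the covariance of two links of a row at distance $j\le L/2$. Inserting a link variable in the column transfer matrix gives a matrix of norm at most $M\Lambda_L$. So (6) implies $C_L(j)=O(e^{-\gamma j})$, uniformly in $L$.

By (1), the winding $Y=\sum_j(-1)^jx_j$ changes sign from each row to the next. The simple top eigenvalue of $T_L^2$ therefore lies in the sector $Y=0$, and
$$L\sum_{j \bmod L}(-1)^jC_L(j)=\langle Y^2\rangle\le(ML)^2r(L,L).$$
Every limit state thus has $\sum_j(-1)^jC(j)=0$. For even $n$,
$$\langle(h_{ne_1}-h_0)^2\rangle=-\sum_j\min(|j|,n)(-1)^jC(j),$$
which is bounded. The same holds vertically, so $\delta^2$ is bounded. This proves (I).

**(II)** *Perfect stackings $k$ and $k'$ can be joined by a continuous path of regular weights if and only if $k-k'$ is even.*

Sum (1) along a row of plaquettes. The result shows that successive rows have link sums of equal parity. So $T_m$ commutes with $(-1)^{\sum_jx_j}$.

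Along a compact regular path, (6) holds with one $m_0$. Fix an odd $m\ge m_0$. The top eigenvalue of $T_m$ stays simple along the path, so the parity of its eigenvector is constant. At a perfect stacking $k$ this parity is $(-1)^{mk}=(-1)^k$. Hence $k-k'$ is even.

Conversely, take independent site variables $\xi_v\in\{0,1\}$ with mean $t$, and impose $x_{uv}=k+\xi_u+\xi_v$. Then $q\equiv0$ and $Z\equiv1$, so the weight is regular. As $t$ runs from 0 to 1, it joins stacking $k$ to stacking $k+2$. Perfect stackings with the same $k$ are joined by interpolating the law of the site states. This proves (II).

For $M=1$ at zero staggered field, the symmetry $x\to1-x$ exchanges the two parities on odd rings. That point is therefore singular, which recovers the transition of ref. 1 without the exact solution.

We shall need a test for being in phase $k$. Say that *$k$ dominates* if $W$ restricted to $x\equiv k$ is a perfect stacking and
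$$P_{4\times2}(x\equiv k)\ge0.99\tag9$$
on the $4\times2$ torus. Bounding $Z(4,4)$ below by its part with $x\equiv k$ gives $s(4,2)\le-2\ln0.99<1/40$. Scaling all other plaquette weights down to zero preserves (9). So $W$ is regular and is joined to a perfect stacking $k$ by a regular path.

## 4. THE CHARACTER OF THE TRANSITION.

**(III)** *The pair model has a unique equilibrium state, and $f$ is continuously differentiable in the weights. If $w$ is singular, then*
$$\delta^2(R)\ge\kappa\ln R\qquad(R=8,16,32,\dots),\tag{10}$$
*where $\kappa>0$ depends neither on $M$ nor on $w$.*

The proof compares two estimates. At a singular weight, the correlation of two dislocations decays at most like a power. On a thin surface, it must decay faster.

**The equilibrium state.** We use a theorem of Sheffield (ref. 9, chapters 8 and 9). It concerns integer heights on $\mathbb Z^2$ with a periodic, convex, nearest-neighbour potential, not necessarily even. The surface tension is strictly convex in the interior of the set of allowed slopes, and each interior slope carries exactly one ergodic measure of minimal free energy.

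By Newton's inequalities, $-\ln w$ is convex. Zero is an interior slope, and rotation by $\pi$ makes the surface tension even. So the equilibrium state $\mu$ is unique, ergodic and of zero slope. Uniqueness implies that $\mu$ is continuous in $w$ and that $f$ is $C^1$.

We use two families of tori, with $L$ even: *rectangular* ones of size $2L\times L$, and *tilted* ones with periods $(L,L)$ and $(L,-L)$. The reflection argument of section 2 applies to both, with diamonds in the tilted case. Both families therefore converge to $\mu$.

**Dislocations and switching.** A dislocation $\alpha$ is a plaquette at which we prescribe $q=\pm1$. The opposite prescription is $\bar\alpha$. The circulation of the height around $\alpha$ is $q$ times the checkerboard sign of the plaquette, and on our tori the circulations must add up to zero.

Let $Z[\alpha,\eta,\dots]$ be the partition function with the listed dislocations on distinct plaquettes, and put $G_L=Z[\cdots]/Z$. Distances are measured in the sup norm.

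By (3), each link is a sum of $M$ binary contacts with a product weight. Take two configurations, with plaquette values $q$ and $q'$. Give a contact on which they disagree the sign of their difference if the link is horizontal, and the opposite sign if it is vertical. The signs around $p$ add up to $q_p-q'_p$.

Fix a set $K$ of plaquettes outside which $|q-q'|\le1$. At each $p\notin K$, choose uniformly a maximal matching of positive with negative contacts. If $k$ contacts disagree at $p$, there are $\lceil k/2\rceil!$ choices. The matchings chain the contacts into *trails* on the dual lattice. A trail is closed, or each of its ends is in $K$ or at an unmatched contact.

To *switch* a trail is to exchange the two configurations along it. This preserves the weight, the trails, the probability of the matchings and $q+q'$. It changes $q-q'$ only at the ends of the trail. We draw four consequences.

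First, put four dislocations in the first copy and none in the second, with $K$ empty. The trail from $\alpha_1$ ends at another dislocation. Switching it is injective and moves this pair to the second copy. Thus
$$G_L(\alpha_1,\dots,\alpha_4)\le\sum_{i=2}^4G_L(\alpha_1,\alpha_i)\,G_L(\text{the other two}).\tag{11}$$
At most two terms are nonzero, because circulations must cancel.

Second, put $\alpha,\eta$ in the first copy, with $|\alpha-\eta|>m$. Let $K$ be the plaquettes at distance $m$ from $\alpha$. The trail from $\alpha$ ends in $K$, and switching it gives
$$G_L(\alpha,\eta)\le\sum_{|\zeta-\alpha|=m}G_L(\alpha,\zeta)\,G_L(\bar\zeta,\eta).\tag{12}$$

Third, let $K$ consist of the plaquettes of $\alpha$ and $\eta$, whose circulations are opposite. Suppose that $\mathcal N$ trails join these plaquettes. Among their switchings, $\binom{\mathcal N}{\mathcal N/2}$ leave no dislocation, while $\binom{\mathcal N}{\mathcal N/2+1}$ put $\alpha,\eta$ in the first copy and $\bar\alpha,\bar\eta$ in the second. Trails returning to the same plaquette have even length and do not affect $q-q'$. Hence
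$$G_L(\alpha,\eta)\,G_L(\bar\alpha,\bar\eta)=\Big\langle\frac{\mathcal N}{\mathcal N+2}\Big\rangle\le1,\tag{13}$$
where the average is over two copies without dislocations. In particular, when $K$ is empty, a closed trail visits both plaquettes with probability at most twice this product.

Fourth, cut two dislocation-free copies on the rectangular torus along a row of length $2L$, with $K$ empty. Suppose every trail crosses the cut an even number of times. Switch every second arc between crossings, by a rule that depends only on the trails. The top row of each copy now matches the bottom row of the other, so together they form a configuration of the $2L\times2L$ torus.

This map is injective and preserves the weight. So $e^{-s(2L,L)}$ is at least the probability that all crossing numbers are even. A trail with an odd crossing number winds around the torus, and (13) gives
$$1-e^{-s(2L,L)}\le2\sum_{|\alpha-\eta|\ge L/2}G_L(\alpha,\eta)\,G_L(\bar\alpha,\bar\eta).\tag{14}$$

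**Reflections.** A *mirror* $\theta$ is a line of sites. It is parallel to an axis on the rectangular tori and diagonal on the tilted ones. Given the height differences along the two fixed lines of the reflection, the two halves of the torus are independent mirror images.

Let each of $F,F'$ consist of some dislocations and an event, all in the same half. The Cauchy–Schwarz inequality gives
$$Z[F,\theta F']^2\le Z[F,\theta F]\,Z[F',\theta F'].\tag{15}$$
We need both kinds of mirror, so we must first show that they act on the same limit.

**The limit of $G_L$.** *For fixed $\alpha,\eta$, the ratio $G_L(\alpha,\eta)$ has a finite limit $G(\alpha,\eta)$, which is the same for both families of tori.*

We may assume opposite circulations. Let both dislocations lie in the box $B_r=[-r,r]^2$, with $r\ge2$, and take $R>2r+2$. Put $H=h$ on $A$ and $H=h-M/2$ on $B$. The allowed heights are those for which $H$ is $M/2$-Lipschitz in the graph distance $d$. Partial data with this property extend by the formula $\min_v[H_v+\frac M2d(u,v)]$.

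Let $\mathcal E_R$ be the event that $H$ oscillates by more than $R/32$ on one of the eight half-sides of $\partial B_R$. The ergodic theorem and the zero slope give $\mu(\mathcal E_R)\to0$.

Consider boundary values outside $\mathcal E_R$ that admit a filling, with or without the two dislocations. They oscillate by at most $R/4$, so they satisfy the Lipschitz bound at distances at least $R/2$. They also satisfy it at smaller distances, because a shortest path then avoids $B_r$. The bound persists if we add the data $x\equiv0$ on $B_r$, at one of the boundary heights. So there is a filling without dislocations that is flat on $B_r$.

There is also a filling with $\alpha,\eta$. In the flat region, raising one link to 1 creates opposite circulations on the two adjacent plaquettes, and so orients the dual edge. The four dual edges around any site form a directed cycle. Hence a directed path joins any two plaquettes of $B_r$, and raising the links along it creates the required pair.

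The ratio of the two partition functions in $B_R$ is thus well defined and positive outside $\mathcal E_R$. Call it $\Phi_R$, and set $\Phi_R=0$ on $\mathcal E_R$. Then
$$G_L(\alpha,\eta)=\langle\Phi_R\rangle_L+Z[\alpha,\eta;\mathcal E_R]/Z .$$
The first term tends to $\mu(\Phi_R)$, which is positive for large $R$. Applying this to $\bar\alpha,\bar\eta$ and using (13), we see that $G_L$ is bounded for every fixed pair.

On either family of tori, each half-side is separated from $B_r$ by one of four mirrors that do not depend on $R$. By (15) and (11), the upper limit of the second term is at most $C\mu(\mathcal E_R)^{1/2}$, with $C$ independent of $R$. Letting $R\to\infty$ proves the claim.

Now define
$$\Gamma(n)=\sup\{G(\alpha,\eta):|\alpha-\eta|\ge n-1\}.$$
If two dislocations lie on a common diagonal, reflection in that diagonal maps them to their opposites. So (13) gives $G\le1$ for such pairs. Any pair at distance at least 3 is separated by a diagonal mirror, and (15) then gives $\Gamma(4)\le1$.

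**Singular weights give slow decay.** *If $w$ is singular, then $\Gamma(n)\ge1/(8n)$ for all $n$.*

The sum $\sum_{|\zeta-\alpha|=n}G(\alpha,\zeta)$ has at most $8n$ nonzero terms, and by symmetry it does not depend on $\alpha$. Suppose it is less than 1. On large rectangular tori the corresponding sums are then at most some $\rho<1$.

By (12), the maximum of $G_L$ is attained at distance at most $n$, so it is bounded in $L$. Iterating (12) gives $G_L(\alpha,\eta)\le C\rho^{|\alpha-\eta|/n}$. By (14), $s(2L,L)\to0$, so $w$ is regular. This proves the claim.

**Thin surfaces give fast decay.** *For every $w$ and $n=4,8,16,\dots$,*
$$\Gamma(8n)\le14\,v(n)^{1/4}\,\Gamma(n).\tag{16}$$

Suppose first that $\alpha$ and $\eta$ differ by at least $2n$ in *both* coordinates, and work on the rectangular tori. Put the origin of the coordinates $(u_1,u_2)$ at the corner of $\alpha$ that lies in $2\mathbb Z^2$.

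Take the four squares of side $n$ centred at $(\pm n,\pm n)$. Let $X_1,\dots,X_4$ be the differences of $\bar h$ between consecutive squares, each computed from the links along straight segments. With the dislocations present, $\sum_iX_i=\pm1$. So at least one of the events $E_i=\{|X_i|\ge1/4\}$ occurs. In the state $\mu$ we have $\langle X_i^2\rangle\le4v(n)$, and hence $\mu(E_i)\le64v(n)$.

Let $E$ be the event belonging to the two right-hand squares. One of the mirrors $u_2=\pm3n/2$ separates $\eta$ from both $\alpha$ and $E$; call it $\theta$. The mirror $\theta'$ at $u_1=n/2$ separates $E$ from both $\alpha$ and $\theta\alpha$. Applying (15) twice, and dropping the reflected copy of $E$ each time, we find
$$Z[\alpha,\eta;E]^2\le Z[\alpha,\theta\alpha;E]\;Z[\eta,\theta\eta],$$
$$Z[\alpha,\theta\alpha;E]^2\le Z[\alpha,\theta\alpha,\theta'\alpha,\theta'\theta\alpha]\;Z[E].$$
In each factor on the right, the dislocations are at mutual distance at least $n-1$. By (11),
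$$\limsup_{L\to\infty}Z[\alpha,\eta;E]/Z\le(2\mu(E))^{1/4}\,\Gamma(n).$$
The other three events are treated in the same way, with the axes exchanged for the top and bottom ones. Adding the four bounds gives
$$G(\alpha,\eta)\le4\,(128v(n))^{1/4}\,\Gamma(n)\le14\,v(n)^{1/4}\,\Gamma(n).$$

Now take any pair at distance at least $8n-1$. There is a diagonal mirror $\theta$ between them that moves each of them by at least $2n$ in both coordinates. On the tilted tori, (15) gives in the limit
$$G(\alpha,\eta)^2\le G(\alpha,\theta\alpha)\,G(\eta,\theta\eta).$$
Both factors obey the previous bound, which proves (16).

**End of the proof of (III).** Let $w$ be singular, and put $I=\lfloor\log_8R\rfloor\ge1$. Iterating (16), and using $\Gamma(4)\le1$,
$$\prod_{i=0}^{I-1}14\,v(4\cdot8^i)^{1/4}\ \ge\ \Gamma(4\cdot8^I)\ \ge\ \frac1{32\cdot8^I}\ \ge\ 256^{-I}.$$
The geometric mean of these $I$ values of $v$ is at least $3584^{-4}$, and so is their arithmetic mean. By (4), $\delta^2(R)\ge\frac14\,3584^{-4}\,I$. This proves (10).

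Together, (I) and (III) give a dichotomy for the pair model. The thickness is either bounded, with a uniform gap, or grows at least logarithmically.

## 5. CHAIN LENGTH DEPENDENCE.

Divide a tail of $N$ bonds into $M$ segments of length $l=N/M$. In link state $k$, the last $k$ segments are released. Let $Z^{(j)}(\beta)$ be the Flory partition function$^{(19)}$ of the conformations whose defects lie in the last $j$ bonds. It is non-decreasing in $j$.

As in ref. 1, we take
$$\ln Z^{(j)}=j\,g(\beta)+O(1)$$
locally uniformly in $\beta$, with $g$ positive, continuous and non-increasing. We assume that the link energies satisfy
$$E_k=l\,(\omega_1+\dots+\omega_k)+O(1),\qquad0<\omega_1<\dots<\omega_M .$$
Thus each further shift costs more than the preceding one.

We consider two packing rules. In the *factorized* rule, each molecule shares its conformational free energy among its four links, so that
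$$w(k)=e^{-\beta E_k}\,[Z^{(kl)}]^{1/2}.\tag{17}$$
In the *unfactorized* rule, a conformation must be compatible with all four links. The molecule at $v$ then contributes $Z^{(l\min_{e\ni v}x_e)}$. With this rule we also allow any energy $\epsilon\ge0$ for each plaquette whose links are not all equal.

Let $\beta_1>\dots>\beta_M$ be the solutions of
$$g(\beta_k)=2\beta_k\omega_k .\tag{18}$$
Fix a compact interval $J\subset(0,\infty)$ containing them in its interior.

**(IV)** *There is a constant $C$ such that the following holds for large $N$, with either rule. Outside the $M$ windows $|\beta-\beta_k|<C/N$, every $\beta\in J$ is regular, and the layer takes the stackings $0,1,\dots,M$ in turn as it is heated. Each window contains a singular temperature.*

*With the factorized rule there is no latent heat in $J$. Every singular temperature satisfies (10), and the thickness $\sup_R\delta^2(R)$ tends to infinity as it is approached.*

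From (17),
$$\ln\frac{w(k)}{w(k-1)}=l\,\big[\tfrac12g(\beta)-\beta\omega_k\big]+O(1).\tag{19}$$
The bracket has the sign of $\beta_k-\beta$, and its modulus is at least $\omega_1|\beta-\beta_k|$. For large $C$ and $\beta$ outside the windows, the appropriate $k$ therefore satisfies $\sum_{x\ne k}w(x)\le10^{-4}w(k)$. The $4\times2$ torus has 16 links, so (9) holds.

The unfactorized rule gives each link configuration at most its factorized weight, with equality for uniform configurations. So (9) holds for this rule as well.

Stackings $k-1$ and $k$ thus dominate at the two ends of the $k$-th window. By (II), the window contains a singular point.

Subtracting consecutive instances of (19) gives $w(k)^2>4w(k-1)w(k+1)$ throughout $J$, for large $N$. By Hutchinson's theorem$^{(20)}$, a polynomial with positive coefficients satisfying these inequalities has only negative real zeros. Hence (17) has the form (3), and (III) applies.

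Finally, $\delta^2(R)$ is continuous in $\beta$ for each fixed $R$. Together with (10), this gives the divergence of the thickness and completes the proof.

## 6. CONCLUSIONS.

The transition found in ref. 1 survives the removal of the two-state restriction, the factorized constraint and exact solvability. Its existence follows from the parity of the stacking. With pair interactions, each change of parity passes through a logarithmically rough state, so the flat phase is reentrant.

Two questions remain open. The first is the order of the transitions when plaquette interactions are present. There we prove singularity only in the finite-size sense of section 3. Statement (III) cannot hold for all $W$, since the F model with $c>2$ has a first-order transition.

The second is the structure inside each window. We have not shown that the rough set is a single temperature, and we have not determined critical exponents.
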